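\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\op}{\oplus}
\newcommand{\eps}{\varepsilon}
\newcommand{\rar}{\longrightarrow}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rel}{\,|\,}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Si}{\mathbf{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
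\newtheorem{Def}[thm]{Definition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThAp}{Theorem A$'$}
\numberwithin{equation}{section}

\title{A short proof of slope 1 stability for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the slope 1 homological stability theorem of Quillen
and Sprehn--Wahl, for general linear groups and for the automorphism groups of
arbitrary formed spaces, over fields with more than two elements. The same
induction gives the sharper range of Galatius--Kupers--Randal-Williams for
finite general linear groups at the characteristic. The relative buildings of
the earlier proofs are replaced by a count of roots, which comes down to the
fact that a graph with all valences at least 2 has at least as many edges as
vertices. Only textbook group homology is assumed.
\end{abstract}

\maketitle

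\section{Introduction}

Over a field with more than two elements, the $d$th homology of the general
linear, symplectic, unitary and orthogonal groups stops changing as soon as the
rank exceeds $d$. The purpose of this paper is to give a simpler proof of this
fact, in the precise form established by Sprehn and Wahl \cite[Thm~A]{SW}:

\begin{ThA}
Suppose that $\F\neq\F_2$, and let $G_n$ denote one of $\GL_n(\F)$,
$\Sp_{2n}(\F)$, $\UU_{n,n}(\F)$ and $\OO_{n,n}(\F)$. Then
\[ H_d(G_n;\Z)\rar H_d(G_{n+1};\Z) \]
is onto for $d\le n$ and bijective for $d<n$. For a prime power $\ell^r\ne2$,
the map
\[ H_d(\GL_n(\F_{\ell^r});\F_\ell)\rar H_d(\GL_{n+1}(\F_{\ell^r});\F_\ell) \]
is onto for $d\le n+r(\ell-1)-2$ and bijective for $d<n+r(\ell-1)-2$.
\end{ThA}

The integral statement for $\GL_n$ comes from Quillen's notebooks
\cite{QNotes}, and the last statement is due to Galatius, Kupers and
Randal-Williams \cite{GKRW}. Over infinite fields, slope 1 ranges had been
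obtained in \cite{Sah,NS,Mirzaii,Essert}.

The proof in \cite{SW} develops Quillen's argument and depends on relative
versions of the Tits buildings. The proof in \cite{GKRW}, which treats $\GL_n$,
combines relative buildings with split buildings and cellular
$E_\infty$-algebras, as do its later extensions to rings \cite{KMP,BMS}. Essert
\cite{Essert} gives a way of deducing stability for unitary groups from
stability for $\GL_n$, based on von Heydebreck's theorem that opposition
complexes are spherical \cite{vH}. We use none of these tools.

\subsection{Formed spaces and affine groups}

We work with formed spaces in the sense of Bak, Tits and Wall, allowing them to
be degenerate; the definitions are in Section~\ref{sec:forms}. The last three
families in Theorem~A are the groups $\Aut(\HH^{\op n})$, where $\HH$ is the
hyperbolic plane. If $E$ is a vector space or a formed space and $U\le E$, let
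$\A(E,U)\le\Aut(E)$ be the subgroup fixing $U$ pointwise. Theorem~A is a special
case of the following statement, which is the most general stability theorem of
Sprehn and Wahl \cite[Thm~6.1]{SW}, and which we prove in full.

\begin{ThAp}
Suppose that $\F\ne\F_2$.

\noindent(1) If $U\le E$ are finite-dimensional vector spaces, with $U=0$
allowed, then
\[ H_d(\A(E\op\F,U),\A(E,U);\Z)=0\quad\text{for } d\le\dim E/U. \]
When $\F=\F_{\ell^r}$, the corresponding groups with coefficients in $\F_\ell$
vanish for $d\le \dim E/U+r(\ell-1)-2$.

\noindent(2) If $E$ is a formed space of genus $g$ with radical $R$, and
$U\ge R$ is isotropic, then
\begin{align*}
H_d(\Aut(E\op\HH),\Aut(E);\Z)&=0\quad\text{for } d\le g,\\
H_d(\A(E\op\HH,U),\A(E,U);\Z)&=0\quad\text{for } d\le g-\dim U/R.
\end{align*}
\end{ThAp}

\subsection{Counting roots}

The difficulty in these theorems lies in the unipotent radicals of parabolic
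subgroups, which over a finite field do contribute to homology. In \cite{SW}
they are controlled by a second stability argument, interlocked with the first,
in which affine groups act on relative buildings. This requires the
Cohen--Macaulay property for the relative linear and isotropic buildings, a join
decomposition, the vanishing of relative Steinberg coinvariants, and a relative
Witt lemma.

We use the following observation instead (Theorem~\ref{thm:count}). A group of
triangular matrices is built from a torus and root groups, and each root
involves at most two coordinates. A contribution of the root groups to homology
in degree $q$ thus determines a graph with $q$ edges on the set of coordinates.
If some vertex has valence 1, rescaling that coordinate kills the contribution,
because $1$ is a sum of two units when $\F\ne\F_2$. Otherwise the graph touches
at most $q$ vertices. So homology in degree $d$ involves at most $d$
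coordinates, and this is where the slope 1 comes from. The offset $r(\ell-1)-2$
is obtained by looking more closely at the first and last vertices of the graph.

\subsection{The induction}

To exploit this, we take homology relative to several coordinate subgroups at
once. The resulting statement, Theorem~\ref{thm:main}, concerns groups that are
triangular apart from one block of rank $m$. It is proved by a single induction
on $m$, starting from the count above. The only complexes needed are the
Orlik--Solomon complex of the lines in a vector space, which has an evident
contraction, and its isotropic subcomplex.

Several ingredients are not ours. The spectral sequence of
Section~\ref{sec:ss}, and the plan of combining vanishing Steinberg coinvariants
with the lower suspension, are those of Quillen and Sprehn--Wahl.
Section~\ref{sec:complexes} consists of known facts, reproved using the algebra
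of \cite{OS}, \cite[Chap.~3]{OT}. Torus weights were used to obtain vanishing
at the characteristic by Quillen \cite[Sec.~11]{QK}, and killing homology with
central scalars is a standard device, see e.g.\ \cite{NS} and
\cite[Sec.~3.2]{SW}. Our cubes of coordinate subgroups are modelled on
FI-homology \cite{CE}, and Putman, Sam and Snowden \cite{PSS} proved finite
generation results for the homology of unipotent groups under coordinate
inclusions. What we believe to be new is the valence count, and the inductive
statement that lets it take the place of the relative buildings.

\medskip\noindent
{\em Organization of the paper:} Section~\ref{sec:forms} recalls formed spaces,
and Section~\ref{sec:complexes} constructs the two complexes.
Section~\ref{sec:groups} introduces triangular groups and carries out the count.
The induction, and the deduction of Theorems~A and~A$'$, are in
Section~\ref{sec:stability}. From group homology we use Shapiro's lemma, cross
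products, the triviality of inner automorphisms and the
Lyndon--Hochschild--Serre spectral sequence, all as in \cite{Brown}. Throughout,
$\F\ne\F_2$ and $\F$-vector spaces are finite-dimensional.

\section{Formed spaces}\label{sec:forms}

This section fixes notation for forms, and proves the one case of Witt's lemma
that we need.

\medskip

Choose an involution $a\mapsto\bar a$ of $\F$, possibly trivial, a scalar $\eps$
with $\eps\bar\eps=1$, and a form parameter, that is, an additive group
$\Lambda$ which is closed under multiplication by all $a\bar a$ and satisfies
\[ \{a-\eps\bar a\mid a\in\F\}\le\Lambda\le
   \Lambda_{\max}=\{a\in\F\mid a+\eps\bar a=0\}. \]
A sesquilinear map $q\colon E\times E\to\F$, linear in the second variable,
determines
\[ \omega(v,w)=q(v,w)+\eps\overline{q(w,v)}\in\F,\qquad
   Q(v)=q(v,v)\in\F/\Lambda. \]
A {\em formed space} is a vector space $E$ with a pair $(\omega,Q)$ of this
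kind, and $\Aut(E)$ is the group of linear automorphisms preserving both. One
has $Q(v+w)=Q(v)+Q(w)+\omega(v,w)$ in $\F/\Lambda$. Orthogonality refers to
$\omega$, and sums of formed spaces are orthogonal. A subspace is {\em
isotropic} if $\omega$ and $Q$ vanish on it. A vector $v$ is isotropic if
$Q(v)=0$, in which case so is its span. The {\em radical} $R$ consists of the
isotropic vectors in $E^\perp$, and the {\em genus} is the largest value of
$\dim U/R$ for $U\ge R$ isotropic. The {\em hyperbolic plane} $\HH$ has a basis
of isotropic vectors $e,f$ with $\omega(e,f)=1$. We write $e_i,f_i$ for the
basis of the $i$th summand of $\HH^{\op n}$.

For the trivial involution, $\Aut(\HH^{\op n})$ is $\Sp_{2n}(\F)$ when
$(\eps,\Lambda)=(-1,\F)$, and $\OO_{n,n}(\F)$ when $(\eps,\Lambda)=(1,0)$. For a
non-trivial involution and $(\eps,\Lambda)=(1,\Lambda_{\max})$, it is
$\UU_{n,n}(\F)$. Indeed, $\omega$ determines $Q$ when $\Lambda=\Lambda_{\max}$,
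and $Q$ determines $\omega$ when $\Lambda=0$.

If $v$ is isotropic then $Q(x+cv)=Q(x)+\omega(x,v)c$, so
\begin{equation}\label{equ:correct}
\omega(x,v)\ne0\quad\Longrightarrow\quad x+cv\text{ is isotropic for some }c\in\F.
\end{equation}
An isotropic vector outside $R$ therefore lies in a hyperbolic plane, and such a
plane splits off orthogonally. Hence every formed space can be written as
\begin{equation}\label{equ:decomp}
E=R\op E^{\an}\op\HH^{\op n},
\end{equation}
where $E^{\an}$ has no non-zero isotropic vector.

\begin{lem}[Witt]\label{lem:witt}
An isotropic subspace $W$ of $V=E^{\an}\op\HH^{\op m}$ has dimension $k\le m$,
and some automorphism of $V$ takes it to $\gen{e_1,\dots,e_k}$.
\end{lem}

\begin{proof}
Two non-orthogonal isotropic lines span a hyperbolic summand, and are exchanged
by its automorphism $e\mapsto f$, $f\mapsto\bar\eps e$. Given orthogonal
isotropic lines $\gen v$ and $\gen{v'}$, choose $x$ outside the two proper
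subspaces $v^\perp$ and $v'^\perp$. By \eqref{equ:correct} some $x+cv$ is
isotropic, and it is orthogonal to neither line. So $\Aut(V)$ is transitive on
isotropic lines. If $W\ne0$, then $m\ge1$ and we may assume that $e_1\in W$.
Then $W\le e_1^\perp$, so $W=\gen{e_1}\op(W\cap\gen{e_1,f_1}^\perp)$, and we
conclude by induction on $m$.
\end{proof}

In particular the space \eqref{equ:decomp} has genus $n$, and any isotropic
$U\ge R$ is carried by an automorphism to $R+\gen{e_1,\dots,e_t}$, where
$t=\dim U/R$.

\section{Complexes of Steinberg modules}\label{sec:complexes}

We now construct the complexes on which the groups will act. Defining them by
generators and relations makes all the properties we need quick to check.

\subsection{The complex of a vector space}

For a vector space $V$, let $\mathcal E(V)$ be the exterior algebra over $\Z$ on
generators $[L]$ of degree 1, one for each line $L\le V$. Let $\partial$ be the
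graded derivation with $\partial[L]=1$; it satisfies $\partial^2=0$. A monomial
$[L_1]\cdots[L_k]$ is {\em independent} if its {\em span} $L_1+\dots+L_k$ has
dimension $k$, and {\em dependent} otherwise. The dependent monomials additively
generate an ideal $\mathcal D$. By the Leibniz rule,
$\mathcal D+\partial\mathcal D$ is an ideal too.

\begin{Def}
Let $S(V)$ be the chain complex $\mathcal E(V)/(\mathcal D+\partial\mathcal D)$,
and set $\St(V)=S_{\dim V}(V)$.
\end{Def}

The independent terms in the boundary of a dependent monomial have the same span
as that monomial. The relations are therefore homogeneous with respect to the
span, and
\[ S_k(V)=\bigoplus_{W\le V,\ \dim W=k}\St(W). \]
We have $\St(W)=\Z$ when $\dim W\le1$. In general $\St(W)$ is the Steinberg
module, in the presentation of Lee and Szczarba \cite{LS} (see \cite{MNP} for
the product), but we will not need to know this.

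\begin{lem}\label{lem:St}
Let $W$ be a vector space of dimension $k\ge1$.
\begin{enumerate}
\item The complex $S(W)$ is contractible.
\item If $k\ge2$, the coinvariants $\St(W)_{\GL(W)}$ vanish.
\item For a hyperplane $W'<W$, the map $(a_L)\mapsto\sum_L[L]a_L$ is an
isomorphism
\[ \bigoplus_{L\le W,\ L\not\le W'}\St(W')\rar\St(W). \]
\item If $\F=\F_{\ell^r}$, then $\St(W)\otimes\F_\ell$ is a projective
$\F_\ell[\GL(W)]$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For any line $L$ we have $\partial([L]a)+[L]\partial a=a$.

(2) Three distinct coplanar lines satisfy
\begin{equation}\label{equ:three}
[L][L']=[L][L'']-[L'][L''].
\end{equation}
The independent monomials of degree $k$ generate $\St(W)$, and all have the same
class $x$ in the coinvariants. Multiplying \eqref{equ:three} by $k-2$ lines that
span a complement of the plane gives $x=x-x$.

(3) If a monomial has distinct factors $L,L'\not\le W'$, then \eqref{equ:three}
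with $L''=(L+L')\cap W'$ lowers the number of such factors. This proves
surjectivity. For injectivity, fix $L\not\le W'$ and let $\pi\colon W\to W'$ be
the projection along $L$. An element of $\mathcal E(W)$ is uniquely of the form
$a+[L]b$ with $a,b$ not involving $[L]$; send it to $\pi(b)\in\mathcal E(W')$.
This map anticommutes with $\partial$ and preserves dependence, so it induces a
map $\St(W)\to\St(W')$. The latter takes $\sum_{L'}[L']a_{L'}$ to $a_L$.

(4) Applying (3) along a complete flag $0=W_0<\dots<W_k=W$ shows that the
monomials $[L_k]\cdots[L_1]$ with $L_j\le W_j$ and $L_j\not\le W_{j-1}$ form a
basis of $\St(W)$. The unitriangular group of the flag permutes this basis
freely, and its index in $\GL(W)$ is prime to $\ell$.
\end{proof}

\subsection{The complex of a formed space}

For $V=E^{\an}\op\HH^{\op m}$, let $\Si(V)\le S(V)$ be the subcomplex consisting
of the summands $\St(W)$ with $W$ isotropic. The next result is a form of the
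Solomon--Tits theorem, and its proof is the algebraic version of the usual one
(compare \cite[Sec.~4.1]{SW}).

\begin{prop}\label{prop:ST}
The homology of $\Si(V)$ is concentrated in degree $m$.
\end{prop}

\begin{proof}
For $m=0$ the complex is $\Z$. For $m\ge1$, put $L=\gen{e_m}$. The summands with
$W\le L^\perp$ form a subcomplex, which is contracted by multiplication by
$[L]$. To each other summand apply Lemma~\ref{lem:St}(3) with
$W'=W\cap L^\perp$. This identifies the quotient complex with
\[ \bigoplus_{L'}\ [L']\cdot\Si\big((L+L')^\perp\big), \]
where $L'$ runs over the isotropic lines not in $L^\perp$. In the quotient,
$\partial([L']a)=-[L']\partial a$. Since
$(L+L')^\perp\cong L^\perp/L\cong E^{\an}\op\HH^{\op m-1}$, the result follows
by induction.
\end{proof}

\section{Triangular groups}\label{sec:groups}

In this section we introduce the groups over which the induction runs, together
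with their homology relative to a set of coordinates. We then prove the
vanishing theorem that starts the induction.

\medskip

We treat two cases simultaneously, writing in both
\[ E_n=R\op E^{\an}\op D_1\op\dots\op D_n. \]
In the {\em formed case}, this is the space \eqref{equ:decomp}, with
$D_i=\gen{e_i,f_i}$. In the {\em linear case}, $R=E^{\an}=0$ and
$D_i=\gen{e_i}$, there are no vectors $f_i$, and $\Aut$ means $\GL$.

\subsection{Homology relative to a set of coordinates}

For $\Gamma\le\Aut(E_n)$ and $J\subset\{1,\dots,n\}$, let $\Gamma_J\le\Gamma$
consist of the elements that are the identity on $D_j$ for all $j\in J$ and
preserve the sum of the remaining summands. We omit braces around singletons.
We regard $\GL_J=\GL(\gen{e_j\mid j\in J})$ as a subgroup of $\Aut(E_n)$, acting
on $\gen{f_j\mid j\in J}$ by inverse adjoints and trivially on the other
summands. It commutes with $\Gamma_J$.

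\begin{Def}
Let $C(\Gamma;M)$ denote the normalized bar complex of $\Gamma$ with
coefficients in a module $M$. For $K\subset\{1,\dots,n\}$, the complexes
$C(\Gamma_J;M)$ with $J\subset K$ and their inclusions form a cube. We write
$C(\Gamma\rel K;M)$ for its total complex, with $C_p(\Gamma_J;M)$ in degree
$p+|J|$, and $H_*(\Gamma\rel K;M)$ for the homology of that complex.
\end{Def}

Thus $H_*(\Gamma\rel i)$ is the usual relative homology $H_*(\Gamma,\Gamma_i)$.
More generally, for $i\notin K$ the complex $C(\Gamma\rel K\cup i)$ is the cone
of the inclusion $C(\Gamma_i\rel K)\to C(\Gamma\rel K)$, so that
\begin{equation}\label{equ:les}
H_d(\Gamma_i\rel K)\rar H_d(\Gamma\rel K)\rar H_d(\Gamma\rel K\cup i)
\end{equation}
is exact, with any coefficients. We use the same notation for a quotient of
$\Gamma$, with the cube formed by the images of the $\Gamma_J$.

Shapiro's lemma and cross products are given by natural chain maps, so they
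apply to cubes term by term. For a cube of extensions
$1\to X_J\to\Gamma_J\to\bar\Gamma_J\to1$, there are two
Lyndon--Hochschild--Serre spectral sequences converging to
$H_{p+q}(\Gamma\rel K;M)$:
\begin{align}
E^2_{p,q}&=H_p\big(\Tot_{J\subset K}C(\bar\Gamma_J;H_q(X_J;M))\big),
\label{equ:LHS1}\\
E^2_{p,q}&=H_p\big(\bar\Gamma;H_q(X\rel K;M)\big)
\qquad\text{if $\bar\Gamma_J=\bar\Gamma$ for all $J\subset K$.}
\label{equ:LHS2}
\end{align}
To obtain them, totalize the usual double complexes
$F_a(\bar\Gamma_J)\otimes_{\bar\Gamma_J}(F_b(\Gamma_J)\otimes_{X_J}M)$ over $J$,
where $F$ is the standard resolution, and filter by $a+|J|$ and by $a$
respectively.

\subsection{The groups and their roots}

Set $U_j=R+\gen{e_1,\dots,e_j}$ for $j\ge0$.

\begin{Def}
Let $n=t+m$. A {\em triangular group of type $(t,m)$} is a group
\[ \Gamma=\{g\in\Aut(E_n)\mid g|_R=\id,\ \
   ge_j\in T_je_j+Y_j\ \text{ for }1\le j\le t\}, \]
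where each $T_j$ is $\{1\}$ or $\F^\times$, and each $Y_j$ is one of
$0,U_0,\dots,U_{j-1}$. An index $j\le t$ is {\em toral} if $T_j=\F^\times$, and
{\em non-toral} otherwise. We call $\Gamma$ {\em sorted} if the non-toral
indices all precede the toral ones.
\end{Def}

The conditions force $g$ to preserve $U_0,\dots,U_t$, so they do define a group.
After renumbering, $\Gamma_i$ is triangular of type $(t-1,m)$ if $i\le t$, and of
type $(t,m-1)$ if $i>t$. It is sorted if $\Gamma$ is.

Put $V=E^{\an}\op D_{t+1}\op\dots\op D_n$. As $\Gamma$ preserves the $U_j$ with
$j\le t$, and in the formed case also the $U_j^\perp$, it is upper triangular
with respect to the ordered list of {\em blocks}
\[ R,\ \gen{e_1},\ \dots,\ \gen{e_t},\ V,\ \gen{f_t},\ \dots,\ \gen{f_1}. \]
The diagonal entry at $V$ lies in $\Aut(V)$, and a diagonal entry $\lambda$ at
$\gen{e_j}$ forces the entry $\bar\lambda^{-1}$ at $\gen{f_j}$. Hence
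\[ \Gamma=N\rtimes\Delta,\qquad \Delta=T_1\times\dots\times T_t\times\Aut(V), \]
where $N$ is the group of block unitriangular elements of $\Gamma$. We let
$\Gamma$ act on $V$ through $\Delta$. The next lemma records the usual
filtration of $N$ by root groups.

\begin{lem}\label{lem:roots}
There are normal subgroups $N=N_0\ge N_1\ge\dots\ge N_z=1$ of $\Gamma$, and sets
$\supp(s)\subset\{1,\dots,t\}$ with at most two elements, such that the
quotients $X_s=N_{s-1}/N_s$ have the following properties.
\begin{enumerate}
\item The group $N$ acts trivially on $X_s$, which is thus abelian. So does
$T_i$ for $i\notin\supp(s)$.
\item If $|\supp(s)|=2$, then $X_s$ is a subgroup of $(\F,+)$, on which $T_i$
acts, for $i\in\supp(s)$, through one of the characters
$\lambda\mapsto\lambda^{\pm1}$, $\lambda\mapsto\bar\lambda^{\pm1}$.
\item For $J\subset\{1,\dots,t\}$, the image of $N_{s-1}\cap\Gamma_J$ in $X_s$
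is trivial if $J$ meets $\supp(s)$, and is all of $X_s$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
A {\em position} is a pair $(B,B')$ of a row block and a later column block, and
its {\em height} is their distance in the list. In the formed case, let $*$ fix
$V$ and exchange $\gen{e_j}$ with $\gen{f_j}$. A {\em root} is a single position
$(B,B')$ in the linear case or when $B=R$, and is a set
$\{(B,B'),(B'^*,B^*)\}$ otherwise. Its {\em support} is the set of $j$ for which
$\gen{e_j}$ or $\gen{f_j}$ is among its blocks. Number the roots in order of
non-decreasing height, and let $N_s$ consist of the elements of $N$ whose
entries at the first $s$ roots vanish.

An element of $N_{s-1}$ has no off-diagonal entries of height less than that of
root $s$. So taking the entries at root $s$ is a homomorphism on $N_{s-1}$ with
kernel $N_s$, and conjugation by an element of $\Gamma$ affects these entries
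only through its diagonal blocks. This gives normality and (1). If $g\in N_{s-1}$
and root $s$ is $\{(B,B'),(B'^*,B^*)\}$, then expanding
$\omega(gv,gw)=\omega(v,w)=0$ for $v\in B'$ and $w\in B^*$ gives
\[ \omega(g_{B,B'}v,w)+\omega(v,g_{B'^*,B^*}w)=0. \]
So if $B'\ne V$, the entry at $(B,B')$ determines the other one. This gives (2).

The first half of (3) is clear. For the second, given $g\in N_{s-1}$, we
construct $\tau\in N_{s-1}$ that has the same entries at root $s$ and involves
no coordinate $j\le t$ outside $\supp(s)$. In the linear case, or if $B=R$, take
the identity plus the given entry of $g$. Otherwise, choose the position
$(B,B')$ in the root so that $B'=\gen{u'}$, where $\{u,u'\}=\{e_j,f_j\}$.
Whenever $x\in D_j^\perp$ and $u'+x+cu$ is isotropic, the Eichler transformation
\[ \tau(u)=u,\qquad \tau(u')=u'+x+cu,\qquad
   \tau(y)=y-\frac{\omega(x,y)}{\omega(u',u)}\,u\quad(y\in D_j^\perp) \]
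preserves $\omega$ and $Q$. If $B=\gen u$, take $x=0$ and let $cu$ be the
$B$-component of $gu'$. Then $u'+cu$ is isotropic, since it differs from $gu'$
by a vector of $U_{j-1}$. If $B\ne\gen u$, let $x$ be the $B$-component of
$gu'$, and take $c=0$ unless $B=V$, in which case $c$ is supplied by
\eqref{equ:correct}. In all cases $\tau$ agrees with $g$ at root $s$. Its only
other possible off-diagonal entry occurs when $B=V$, at the higher position
$(\gen{e_j},\gen{f_j})$. Among the block unitriangular automorphisms, $N$ is cut
out by the vanishing of certain entries in the columns $\gen{e_i}$, so
$\tau\in N_{s-1}$.
\end{proof}

\subsection{The valence count}

\begin{thm}\label{thm:count}
Let $\Gamma$ be a triangular group of type $(t,m)$ and $K$ a set of toral
indices.
\begin{enumerate}
\item For every $\Aut(V)$-module $M$, we have $H_d(\Gamma\rel K;M)=0$ for
$d<|K|$.
\item In the linear case, suppose that $\F=\F_{\ell^r}$, that $\Gamma$ is
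sorted, that $m=0$ and that $K\ne\emptyset$. Then
$H_d(\Gamma\rel K;\F_\ell)=0$ for $d<|K|+r(\ell-1)-2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $M$ be for the moment any $\Delta$-module. By Lemma~\ref{lem:roots}(3),
the spectral sequence \eqref{equ:LHS1} for $\Gamma/N_s\to\Gamma/N_{s-1}$, which
converges to $H_*(\Gamma/N_s\rel K;M)$, has
\[ E^2_{p,q}=\begin{cases}
H_p(\Gamma/N_{s-1}\rel K;M)& q=0,\\
H_p\big(\Gamma/N_{s-1}\rel K\setminus\supp(s);H_q(X_s;M)\big)& q>0,
\end{cases} \]
and $H_q(X_s;M)$ is again a $\Delta$-module by Lemma~\ref{lem:roots}(1).

Now let $M$ be as in the statement, and suppose that $H_d(\Gamma\rel K;M)\ne0$.
Applying the above for $s=z,\dots,1$, we find integers $q_s\ge0$, with sum $q$,
such that
\begin{equation}\label{equ:term}
H_{d-q}(\Delta\rel K';M')\ne0,\qquad
M'=H_{q_1}\big(X_1;H_{q_2}(X_2;\cdots H_{q_z}(X_z;M)\cdots)\big),
\end{equation}
where $K'$ is obtained from $K$ by removing $\supp(s)$ whenever $q_s>0$. Draw a
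graph on $\{1,\dots,t\}$ with $q_s$ edges on each non-empty $\supp(s)$. These
are loops if the support is a single point, and a loop contributes 2 to the
valence. The graph has at most $q$ edges, and $K'$ is the set of isolated
vertices in $K$.

We claim that no toral vertex $i$ has valence 1. Otherwise there is just one $s$
with $i\in\supp(s)$ and $q_s>0$, and it has $q_s=1$ and $|\supp(s)|=2$. Since
$H_1(X_s;-)=X_s\otimes-$, the group $M'$ is the value of an additive functor on
$X_s$, and $T_i$ acts on it only through $X_s$. As $\F\ne\F_2$, we can write $1$
as a sum of two units. By Lemma~\ref{lem:roots}(2), there are thus
$\lambda,\mu\in T_i$ whose actions on $X_s$, and so on $M'$, add up to the
identity. For $J\subset K'$, both $\lambda$ and $\mu$ are central elements of
$\Delta_J$, so each induces the identity on $H_*(\Delta_J;M')$. Hence
$\id+\id=\id$ on these groups. They all vanish, contradicting \eqref{equ:term}.

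So every vertex of $K\setminus K'$ has valence at least 2, and
$q\ge|K\setminus K'|$. For $i\in K'$, the factor $T_i$ of $\Delta$ acts
trivially on $M'$. The cross product therefore gives a quasi-isomorphism
\begin{equation}\label{equ:kunneth}
C(\Delta\rel K';M')\simeq
\bigotimes_{i\in K'}\big(C(T_i;\Z)/C(1;\Z)\big)\otimes C(\Delta_{K'};M').
\end{equation}
The right hand side is zero below degree $|K'|$. Thus $d\ge q+|K'|\ge|K|$.

\smallskip

(2) Continue with $M=\F_\ell$, and put $\rho=r(\ell-1)$. Now
$M'=\bigotimes_sH_{q_s}(X_s;\F_\ell)$, and the order of $\Delta$ is prime to
$\ell$. So \eqref{equ:term} and \eqref{equ:kunneth} force $K'=\emptyset$ and
$M'_\Delta\ne0$. An edge with ends $i<j$ comes from a group $X_s=\F$ on which
$T_i$ acts by $\lambda$ and $T_j$ by $\lambda^{-1}$. Quillen's weight argument
\cite[Sec.~11]{QK} gives the following.

\smallskip\noindent
$(*)$ {\em Let $I$ be a set of toral vertices, and suppose that $c>0$ edges have
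exactly one end in $I$. If that end is always the larger one, or always the
smaller one, then $c\ge\rho$.}

\smallskip\noindent
Indeed, the characters of $\F^\times$ in $\F\otimes_{\F_\ell}\overline{\F}_\ell$
are the $\lambda^{\ell^a}$, and the ring $H^*(\F;\F_\ell)$ is generated by $H^1$
and its image under the Bockstein. So the diagonal subgroup
$\F^\times\le\prod_{i\in I}T_i$ acts on $M'\otimes\overline{\F}_\ell$ by
characters $\lambda^{\pm\nu}$, where $\nu$ is a sum of at least one and at most
$c$ powers of $\ell$. One of these characters is trivial, so one such $\nu$ is
divisible by $\ell^r-1$. In the sum for $\nu$, repeatedly reduce the exponents
modulo $r$ and merge $\ell$ equal powers into one. This preserves positivity and
the residue modulo $\ell^r-1$, and never increases the number of terms. It ends
at a base $\ell$ expansion with at most $r$ digits, necessarily that of
$\ell^r-1$, which has $\rho$ terms. This proves $(*)$.

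Let $\Omega\supset K$ be the set of non-isolated toral vertices; they all have
valence at least 2. As $\Gamma$ is sorted, $(*)$ applies to $\{\max\Omega\}$, so
this vertex has valence at least $\rho$. If some edge joins $\Omega$ to a
non-toral vertex, then by $(*)$ for $I=\Omega$ the non-toral vertices have total
valence at least $\rho$. If not, then $\min\Omega\ne\max\Omega$, and
$\min\Omega$ has valence at least $\rho$ by $(*)$. Either way
$2q\ge2(|\Omega|-2)+2\rho$, and so $d\ge q\ge|K|+\rho-2$.
\end{proof}

\section{The stability theorem}\label{sec:stability}

We now prove a stability theorem for all triangular groups, and deduce from it
the theorems of the introduction. Unless otherwise indicated, homology has
coefficients in $\kk$, in one of two settings:
\begin{itemize}
\item the {\em integral setting}, where $\kk=\Z$ and $\alpha=0$;
\item the {\em modular setting}, where we are in the linear case,
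$\F=\F_{\ell^r}$, $\kk=\F_\ell$ and $\alpha=r(\ell-1)-2$, and triangular groups
are required to be sorted.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a triangular group of type $(t,m)$ and $K$ a set of toral
indices. Set $K^+=K\cup\{t+m\}$ if $m\ge1$, and $K^+=K$ if $m=0$. If
$K^+\ne\emptyset$, then
\[ H_d(\Gamma\rel K^+)=0\quad\text{for } d<|K|+m+\alpha. \]
\end{thm}

In the integral setting the conclusion also holds, vacuously, when
$K^+=\emptyset$. The proof is in Section~\ref{sec:proof}, after two
preparations. We fix $\Gamma$ and $K$ as in the theorem, and write $n=t+m$ and
$b=|K|+m+\alpha$.

\subsection{The lower suspension}

It is standard that two successive lower suspensions compose to zero on relative
homology \cite[Prop.~4.22]{RWW}. The same conjugation argument shows here that a
single one is zero.

\begin{lem}\label{lem:suspension}
If $t<i<n$, the map $H_d(\Gamma_i\rel K\cup n)\to H_d(\Gamma\rel K\cup n)$ is
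zero for all $d$.
\end{lem}

\begin{proof}
The group $\GL_{\{i,n\}}\cong\GL_2(\F)$ lies in $\Gamma_J$ for every
$J\subset K$. Let
$w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in this group,
and put $c(g)=w^{-1}gw$. Then $c$ takes $C(\Gamma_i\rel K)$ into
$C(\Gamma_n\rel K)$. The usual homotopy
\[ h[g_1|\cdots|g_p]=\sum_{j=0}^p(-1)^j
   [g_1|\cdots|g_j|w|c(g_{j+1})|\cdots|c(g_p)] \]
is compatible with the inclusions among the $\Gamma_J$, so it gives a homotopy
$c-\id=\partial h+h\partial$ on $C(\Gamma\rel K)$. On chains of
$\Gamma_{\{i,n\}}$, which commutes with $\GL_{\{i,n\}}$, it is the shuffle
product with the 1-cycle $[w]$.

A class in the source is represented by a chain $x\in C(\Gamma_i\rel K)$ with
$\partial x\in C(\Gamma_{\{i,n\}}\rel K)$. We have
\[ x=c(x)-\partial h(x)-[w]\times\partial x, \]
and the first term lies in $C(\Gamma_n\rel K)$. The matrix $w$ is a product of
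elementary matrices. Each of these is the commutator of an elementary matrix and
a diagonal one, as $\F\ne\F_2$. So $[w]$ is a boundary in $C(\GL_{\{i,n\}})$,
and its product with the cycle $\partial x$ is a boundary in $C(\Gamma\rel K)$.
Hence $x$ represents zero in the target.
\end{proof}

\subsection{The spectral sequence}\label{sec:ss}

For $0\le k\le m$, let $W_k=\gen{e_{t+1},\dots,e_{t+k}}\le V$, and let
$P(k)\le\Gamma$ be its stabilizer for the action of $\Gamma$ on $V$. Put
$K_k=K\cup n$ for $k<m$, and $K_m=K$.

\begin{prop}\label{prop:ss}
Suppose that $m\ge2$ in the linear case, or $m\ge1$ in the formed case. There is
a spectral sequence, concentrated in the columns $0\le k\le m$ and converging to
zero in total degrees less than $b$, with
\[ E^1_{k,q}=H_q\big(P(k)\rel K_k;\St(W_k)\otimes\kk\big). \]
The differential $E^1_{1,q}\to E^1_{0,q}=H_q(\Gamma\rel K^+)$ is induced by the
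inclusion $P(1)\le\Gamma$.
\end{prop}

\begin{proof}
Let $S$ be $S(V)\otimes\kk$ in the linear case and $\Si(V)$ in the formed case.
Let $S'\le S$ be the corresponding complex for the space $V'$ obtained by
omitting $D_n$ from $V$. Consider the double complex whose $k$th column is
\[ \Cone\big(C(\Gamma_n\rel K;S'_k)\rar C(\Gamma\rel K;S_k)\big). \]
In the linear case $S$ and $S'$ are exact by Lemma~\ref{lem:St}(1), so the total
complex is acyclic. In the formed case, Proposition~\ref{prop:ST} places its
$d$th homology in an exact sequence between
\[ H_{d-m}(\Gamma\rel K;H_m(S))\quad\text{and}\quad
   H_{d-m}(\Gamma_n\rel K;H_{m-1}(S')). \]
Both groups vanish for $d<|K|+m=b$, by Theorem~\ref{thm:count}(1).

Now filter by columns. For $J\subset K$, the groups $\Gamma_J$ and
$\Gamma_{J\cup n}$ contain $\Aut(V)$ and $\Aut(V')$ respectively. So they permute
transitively the summands $\St(W)\otimes\kk$ of $S_k$ and of $S'_k$, by
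Lemma~\ref{lem:witt} in the formed case. We have $W_k\le V'$ for $k<m$, while
$S'_m=0$. Shapiro's lemma then gives the stated $E^1$-page, and the differential
is as described because $\partial[L]=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We argue by induction on $m$, for all $t$, $\Gamma$ and $K$ at once. The case
$m=0$ is Theorem~\ref{thm:count}. In the linear case this also covers $m=1$,
since a group of type $(t,1)$ is of type $(t+1,0)$, with $T_n=\F^\times$ and
$Y_n=U_t$. So we may assume that Proposition~\ref{prop:ss} applies.

Fix $1\le k\le m$, and write $P=P(k)$, $W=W_k$ and $I=\{t+1,\dots,t+k\}$. For
$J\subset K_k$, the group $P_J$ contains $\GL_I$, so it maps onto $\GL(W)$. Let
$P^1\le P^T\le P$ be the preimages of the trivial group and of the diagonal
torus $T\le\GL(W)$. Both are triangular of type $(t+k,m-k)$, with $Y_j=U_t$ for
$j\in I$. The new indices are non-toral for $P^1$ and toral for $P^T$. In
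particular, $P^T$ is sorted if $\Gamma$ is. The monomial
$a=[\gen{e_{t+1}}]\cdots[\gen{e_{t+k}}]\in\St(W)$ is fixed by $T$, so the
inclusions and the coefficient map $1\mapsto a$ define maps
\begin{equation}\label{equ:key}
H_q(\Gamma_I\rel K_k)\rar H_q(P^T\rel K_k)\rar
H_q(P\rel K_k;\St(W)\otimes\kk)=E^1_{k,q}.
\end{equation}

\medskip\noindent
{\em Step 1: The first map in \eqref{equ:key} is onto for $q\le b-k$.}
We pass from $P^T$ to $(P^T)_I=\Gamma_I$ by deleting the indices $j\in I$ one at
a time. At each stage, \eqref{equ:les} gives an exact sequence
\[ H_q(\Theta_j\rel K_k)\rar H_q(\Theta\rel K_k)\rar H_q(\Theta\rel K_k\cup j), \]
where $\Theta$ is triangular of type $(t',m-k)$ for some $t'$, and $K\cup j$
consists of toral indices. By induction, the last group vanishes for
$q<(|K|+1)+(m-k)+\alpha=b-k+1$.

\medskip\noindent
{\em Step 2: The second map in \eqref{equ:key} is onto for $q\le b-k$.}
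As $a$ generates the $\GL(W)$-module $\St(W)$, there is an exact sequence of
$\GL(W)$-modules
\[ 0\rar M\rar\kk[\GL(W)/T]\rar\St(W)\otimes\kk\rar0. \]
By Shapiro's lemma, our map is obtained by applying $H_q(P\rel K_k;-)$ to the
surjection. In the modular setting the sequence splits, by
Lemma~\ref{lem:St}(4). In the integral setting, induction shows that
$H_*(P^1\rel K_k;\Z)$ vanishes below degree $|K|+m-k=b-k$. Since $P^1$ acts
trivially on $M$, so does $H_*(P^1\rel K_k;M)$ by universal coefficients, and
then so does $H_*(P\rel K_k;M)$ by \eqref{equ:LHS2}. The cokernel of our map
embeds in $H_{q-1}(P\rel K_k;M)$, and is therefore zero.

\medskip\noindent
{\em Step 3: $E^1_{k,q}=0$ for $k\ge2$ and $q\le b-k$.}
The homomorphisms $\Gamma_{I\cup J}\times\GL_I\to P_J$, for $J\subset K_k$, give
a cross product
\[ H_q(\Gamma_I\rel K_k)\otimes H_0(\GL_I;\St(W))\rar E^1_{k,q}, \]
and the composite \eqref{equ:key} is the product with the class of $a$. It is
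zero by Lemma~\ref{lem:St}(2), and onto by Steps 1 and 2.

\medskip\noindent
{\em Step 4: Conclusion.}
Let $d<b$, so that $E^\infty_{0,d}=0$. The differentials into this position
start at the positions $(k,d-k+1)$, where $d-k+1\le b-k$. By Step 3 only $k=1$
contributes, so $E^1_{1,d}\to E^1_{0,d}$ is onto. By Steps 1 and 2 for $k=1$,
the map
\[ H_d(\Gamma_{t+1}\rel K_1)\rar H_d(\Gamma\rel K\cup n) \]
induced by inclusion is then onto as well. But this map is zero. For $m\ge2$
that is Lemma~\ref{lem:suspension}, and for $m=1$ it is the composite of the two
maps in \eqref{equ:les} with $i=n$. Hence $H_d(\Gamma\rel K^+)=0$. \qed

\medskip

\begin{proof}[Proof of Theorems A$'$ and A]
In both parts of Theorem~A$'$ we may take $E=E_{n-1}$ and $U=U_t$, where $n-1$
is the dimension, respectively the genus, of $E$, and $t=\dim U/R$. In the
formed case this uses \eqref{equ:decomp} and Lemma~\ref{lem:witt}. The group
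$\Gamma=\A(E_n,U_t)$ is a sorted triangular group of type $(t,n-t)$, with all
$T_j=\{1\}$ and all $Y_j=0$, and $\Gamma_n=\A(E,U)$. Theorem~\ref{thm:main} with
$K=\emptyset$ gives
\[ H_d(\A(E_n,U),\A(E,U);\kk)=0\quad\text{for } d\le(n-1)-t+\alpha. \]
This is part (1), and the second statement of part (2). For the first statement
of (2), note that $\Aut(E_n)$ and $\Aut(E)$ both map onto $\GL(R)$ by
restriction, with kernels $\A(E_n,R)$ and $\A(E,R)$. So it follows from the case
$U=R$ and \eqref{equ:LHS2}.

Theorem~A follows from the long exact sequence of a pair, on taking $E=\F^n$ and
$U=0$ in (1), and $E=\HH^{\op n}$ in (2).
\end{proof}

\end{document}
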